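\documentclass[prd,eqsecnum,floatfix,letterpaper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\rk{\operatorname{rk}}
\def\ran{\operatorname{ran}}
\def\PW{\mathrm{PW}}
\def\Las{{\mathcal L}}

\begin{document}
\title{Time-Delay Interferometry with arbitrary data gaps:\\ the number of observables and the critical duty cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tinto, Dhurandhar and Joshi (arXiv:2106.10553) examined how the laser-noise-free observables of TDI-$\infty$ depend on the boundary conditions of the Doppler data, and worked out the case of two constant delays equal to two and three sampling times. A boundary condition is a set of missing measurements. We allow an arbitrary stationary ergodic set of measurements to be missing and the delays to be fractional and time dependent. We treat both the two-arm interferometer ($d=1$ laser) and the six-link LISA array ($d=3$).

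We first count the observables. If each link keeps a fraction $q$ of its samples, and the laser noise extends to $\beta$ times the Nyquist frequency, their number per sampling time is exactly $d\max(2q-\beta,0)$, however the gaps are arranged and however the arms move. This holds for all but countably many values of one constant offset in the delays. Exceptions do occur, and the integer delays studied earlier are among them.

We then determine when gravitational wave signals survive. For generic constant delays, all signals of bandwidth $B_G$ that are visible in complete data remain visible if and only if the mean sampling rate per link is at least $B_L+B_G$, where $B_L\geq B_G$ is the bandwidth of the laser noise. For $B_G\ll B_L$ this is about half the rate needed to fill the gaps of each link by interpolation. The same rate suffices for flexing arms, for all but countably many flexing amplitudes. The proofs continue the delays to imaginary values, at which each link records one sideband of a laser, and return to real delays by an identity theorem for the rank per unit time.
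\end{abstract}
\maketitle

\section{Introduction}
\label{SecI}

The arms of a space-based gravitational wave (GW) interferometer are unequal, so the phase noise of its lasers has to be removed in post-processing. Time-Delay Interferometry (TDI) does this by adding suitably delayed copies of the Doppler measurements \cite{TA99,TD21}. For constant arms and complete data the laser-noise-free combinations form a module of syzygies \cite{DNV02}, whose simplest member is the Michelson combination $X$. Each combination needs the data at several retarded times, and each retarded value is obtained with a long interpolation filter. One missing sample therefore spoils many outputs.

Vallisneri {\it et al.} \cite{V21}, building on Romano and Woan \cite{RW06}, wrote the recorded samples as a design matrix $M$ acting on the laser noise and took all null vectors of $M^\dagger$ as observables. In this scheme, called TDI-$\infty$, a missing measurement is a deleted row. Tinto, Dhurandhar and Joshi \cite{TDJ21} noted that no measurement exists during the first round trip, and called for a mathematical study of the boundary conditions on long records. Bayle {\it et al.} \cite{B21} deleted the rows in question and counted the observables as the number of rows minus the number of columns. The reply \cite{Reply} reported that for delays of two and three samples the observables are combinations of $X$, and left their nature for general time-dependent arms open. Since then Houba {\it et al.} \cite{H24} have applied TDI-$\infty$ to the full set of LISA measurements with gaps. Bayley {\it et al.} \cite{BWB26} have included the on-board filtering, and found that in gapped data the division of the information between the null space and its complement depends on a numerical threshold.

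These later studies compute the null space numerically for given gaps, and two general questions remain. Rows minus columns is only a lower bound, so one would like the true number of observables. One would also like to know whether the observables that are left respond to every signal. We answer both for generic delays. The second answer is the condition
\be
q f_s\ \geq\ B_L+B_G ,
\label{rate}
\ee
where $f_s$ is the sampling frequency and $q$ the duty cycle. For uniform sampling, Eq.~(\ref{rate}) is the familiar requirement that aliased laser noise stay out of the signal band. We show that the same mean rate is the threshold for every stationary ergodic pattern of gaps.

Density conditions of this type are known to be necessary for stable reconstruction from one or several channels \cite{Landau,VB04}, and to be attained by suitably chosen periodic sampling sets \cite{Kohlenberg,Papoulis}. Here the sampling set is imposed on us, it need not be periodic, and the channels vary in time. To our knowledge the results are new in sampling theory as well. The idea of moving a parameter far into the complex plane is borrowed from the spectral theory of Thomas \cite{Thomas} and Herman \cite{Herman}.

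In section \ref{SecII} we revisit the integer example, define the model and state the two main results. Section \ref{SecIII} establishes the properties of the rank that we need. In section \ref{SecIV} we count the observables, both for ideal delays and for finite records with Lagrange filters. Section \ref{SecV} deals with GW signals and flexing arms.

\section{Boundary conditions and gaps}
\label{SecII}

Time is measured in sampling intervals throughout. In the example of \cite{B21,Reply} the laser noise $C(t)$, $t=0,\dots,n-1$, enters two Doppler data as
\be
y_i(t)=C(t-l_i)-C(t),\qquad i=1,2,
\ee
and $y_i(t)$ exists only for $t\geq l_i$. Let $l_1\neq l_2$ be any positive integers with $l_1+l_2\leq n$, and let $z$ be the unit delay. Every linear combination of the data has the form $p_1(z)y_1+p_2(z)y_2$, evaluated at $t=n-1$, with $\deg p_i\leq n-1-l_i$. It is free of laser noise exactly when $p_1(z^{l_1}-1)+p_2(z^{l_2}-1)=0$. The greatest common divisor of the two binomials is $z^g-1$, with $g=\gcd(l_1,l_2)$. The solutions are therefore $p(z)W$, where $\deg p\leq n-1-l_1-l_2+g$ and
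\be
W=\frac{z^{l_2}-1}{z^g-1}\,y_1-\frac{z^{l_1}-1}{z^g-1}\,y_2,\qquad X=(1-z^g)W .
\ee
There are $n-l_1-l_2+g$ observables, while only $n-l_1-l_2$ shifts of $X$ fit in the record. For delays $2$ and $3$,
\be
W(t)=y_1(t)+y_1(t-1)+y_1(t-2)-y_2(t)-y_2(t-1)
\ee
is not a combination of shifts of $X$, since its $y_1$ coefficients do not add up to zero. If $y_1(2)$ is also discarded, as in \cite{B21}, there are $n-5$ observables, one more than the $n-6$ counted in \cite{B21,Reply}.

With gaps the discrepancy grows in proportion to the length of the record. Keep each measurement independently with probability $q$, where $0<q<1$. A laser sample occurs in four measurements, so a fraction $(1-q)^4$ of the columns of $M$ vanish, and there are at least $2q-1+(1-q)^4$ observables per unit time. Also, each $X(t)$ survives with probability $q^4$, so some observables exist for every $q$. Their number per unit time thus strictly exceeds $(2q-1)_+$, where $x_+=\max(x,0)$. We will see that this is an accident of the integer delays.

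We now define the general model. There are $d$ lasers and $2d$ links $e=(j,\sigma)$, with $j=1,\dots,d$ and $\sigma=\pm1$. Link $e$ carries the light of laser $j$ to a photodetector, where it is compared with a laser $j'=j'(e)$:
\be
y_e(t)=C_j\big(t-l_e(t)-\sigma\lambda\big)-C_{j'}(t),\qquad t\in S_e\subset\mathbb Z .
\label{model}
\ee
Here $S_e$ is the set of recorded times and $\lambda$ is a constant offset. For $d=1$ this is the two-arm interferometer, and $\lambda$ changes the arm-length mismatch. For $d=3$ it is LISA after the usual reduction to three lasers \cite{TD21}, with $\sigma$ the sense of circulation.

We assume that the delays $l_e(t)$ are uniformly bounded and that the emission times $t-l_e(t)$ increase strictly. We also assume that the delays and the sets $S_e$ are jointly stationary and ergodic, with ${\rm Prob}(t\in S_e)=q$ on every link. Periodic or quasi-periodic orbits and schedules are included by giving them a random initial phase. The gaps may be correlated in any way with each other and with the delays.

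Let $\PW_\beta$ be the space of square-integrable functions $\int\hat C(\omega)e^{i\omega t}d\omega/2\pi$ whose spectrum lies in $|\omega|\leq\pi\beta$. We take $C_j\in\PW_\beta$, so that $\beta=2B_L/f_s$. The case $\beta=1$ is that of arbitrary laser samples with ideal interpolation, and $\beta>1$ describes aliased noise. Equation (\ref{model}) defines the design operator
\be
M(\lambda):\ \PW_\beta^{\,d}\longrightarrow\ell^2(S)=\bigoplus_e\ell^2(S_e).
\ee
The observables are the vectors orthogonal to its range, and we denote by $P$ the orthogonal projector onto them. For unit white secondary noise and in-band laser noise of level $v$, the inverse covariance of the data is $(1+vMM^\dagger)^{-1}$, which tends strongly to $P$ as $v\to\infty$. This is the limit that defines TDI-$\infty$ \cite{V21}. In it the Fisher information on the amplitude of a signal $s$ is $\|Ps\|^2$. The number of observables per unit time is
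\be
\nu=\mathbb E\sum_eP_{(e,0),(e,0)} ,
\ee
where $P$ is extended by zero to the missing samples. By the ergodic theorem, $\nu$ is almost surely the trace of $P$ per unit time. Our first result is the following.

\medskip\noindent
(A) {\it For every real $\lambda$ outside a countable set,
\be
\nu=d\,(2q-\beta)_+ .
\label{count}
\ee
The number $\nu$ is never smaller than this. For each $\epsilon>0$, a bounded interval contains only finitely many $\lambda$ at which it is larger by $\epsilon$ or more.}
\medskip

For the second result let the delays be constant. A signal is any $s\in\PW_b^{\,2d}$, with one component per link and $0<b=2B_G/f_s\leq\beta$, so no particular GW response is assumed. Let $Qs\in\ell^2(S)$ be its recorded samples. In the Fourier domain Eq.~(\ref{model}) reads $\hat y=a(\omega)\hat C$, with a $2d\times d$ matrix $a(\omega)$. We call a signal laser-like if $\hat s(\omega)\in\ran a(\omega)$ for almost every $\omega$. Such signals form a closed subspace $\Las$, and they are removed together with the laser noise even when the data are complete.

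\medskip\noindent
(B) {\it For constant delays and every real $\lambda$ outside a countable set, the number of signal degrees of freedom per unit time that survive in the observables is
\be
\rk PQ=d\,\min\{b,(2q-\beta)_+\} .
\label{signal}
\ee
If $2q\geq\beta+b$, then almost surely $PQs\neq0$ for all $s\notin\Las$. If $2q<\beta+b$, then almost surely $PQs=0$ for some $s\notin\Las$.}
\medskip

The inequality $2q\geq\beta+b$ is Eq.~(\ref{rate}). The exceptional sets depend on the statistics of the delays and gaps, and not on their realization. The symbol $\rk$ is the rank per unit time, which we define next.

\section{The rank: an identity theorem for stationary operators}
\label{SecIII}

Each of our spaces is a closed subspace, possibly random, of $\ell^2(\mathbb Z;\mathbb C^k)$ for some finite $k$. For $\ell^2(S)$ we insert zeros in the gaps. For $\PW_\beta$ we sample at an integer rate $k\geq\beta$ and group the samples in blocks of $k$. We call a uniformly bounded random operator stationary if shifting the realization by one step conjugates it by the unit time shift. The expected trace $\tau(A)$ of the diagonal block of $A$ at time $0$ is a faithful normal trace on such operators. We use the standard dimension theory that goes with it \cite{PF92,Luck}.

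The dimension of a subspace is $\tau$ of its projector, and $\rk A$ is the dimension of the closure of $\ran A$. A subspace of dimension zero is almost surely trivial, and $\rk A+\dim\ker A$ is the dimension of the domain. The rank is additive over direct sums and is unchanged by invertible stationary factors. The space $\ell^2(S)$ has dimension $2dq$, and the functions with spectrum in a given set of measure $2\pi w$ form a space of dimension $w$. We put $\|A\|_2^2=\tau(A^\dagger A)$. Then $\|AA'\|_2\leq\|A\|\,\|A'\|_2$, and a Fourier multiplier $m$ has $\|m\|_2^2=\int|m|^2d\omega/2\pi$.

The rank is the increasing limit, as $\eta\downarrow0$, of
\be
\varphi_\eta(A)=\tau\big[A^\dagger A\,(A^\dagger A+\eta^2)^{-1}\big].
\ee
Let $D$ be the sum of the dimensions of the domain and the target, and let $H$ be the Hermitian block operator with off-diagonal entries $A$ and $A^\dagger$. Then $2\varphi_\eta(A)=D-\eta\,{\rm Im}\,\tau(H-i\eta)^{-1}$. The resolvent identity and the Cauchy--Schwarz inequality give
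\be
|\varphi_\eta(A)-\varphi_\eta(A')|\leq\eta^{-1}\sqrt D\;\|A-A'\|_2 .
\label{lip}
\ee
As a supremum of continuous functions, the rank is lower semicontinuous:
\be
\|A_n-A\|_2\to0\quad\Longrightarrow\quad\liminf_n\rk A_n\geq\rk A .
\label{lsc}
\ee

Call $A(\lambda)=\sum_kA_k\lambda^k$ an entire family if the $A_k$ are stationary operators between fixed spaces and $\sum_k\|A_k\|\rho^k<\infty$ for all $\rho$. We need the following identity theorem.

\medskip\noindent
{\it Let $A(\lambda)$ be an entire family and $r_*=\sup_{\lambda\in\mathbb C}\rk A(\lambda)$. For every $r<r_*$, the set on which $\rk A(\lambda)\leq r$ has no accumulation point in $\mathbb C$. In particular, $\rk A(\lambda)=r_*$ outside a countable set.}
\medskip

For finite matrices this follows from the analyticity of the minors. Here there are no minors, and we argue as follows. Suppose that $\rk A(\lambda_n)\leq r$ at distinct points $\lambda_n$ that converge to a limit, which we take as the origin. We must show that $\rk A(\lambda)\leq r$ everywhere.

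Fix $\rho>0$ and an integer $N$. For an $N\times N$ matrix $J$ put $A(J)=\sum_kA_k\otimes J^k$. Let $Z$ be the matrix with ones on the first subdiagonal and zeros elsewhere. As in Opitz's formula for divided differences \cite{Opitz}, take
\be
J_n={\rm diag}(\lambda_{n+1},\dots,\lambda_{n+N})+\rho Z .
\ee
The eigenvalues of $J_n$ are distinct. Hence $A(J_n)$ is similar to the direct sum of $A(\lambda_{n+1}),\dots,A(\lambda_{n+N})$, and its rank is at most $Nr$. Letting $n\to\infty$ and using Eq.~(\ref{lsc}), we get $\rk A(\rho Z)\leq Nr$.

Now replace $Z$ by the cyclic shift $U$. The matrix $U^k-Z^k$ has at most $k$ nonzero entries, each equal to one, so
\be
\|A(\rho U)-A(\rho Z)\|_2\leq\sum_k\|A_k\|_2\,\rho^k\sqrt k .
\ee
The right-hand side is finite and independent of $N$. The matrix $U$ is unitary, and its eigenvalues are the $N$th roots of unity. Equation (\ref{lip}), with $D$ replaced by $ND$, therefore gives
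\be
\sum_{n=1}^N\varphi_\eta\big(A(\rho e^{2\pi in/N})\big)=\varphi_\eta\big(A(\rho U)\big)\leq Nr+O(\sqrt N).
\ee
We divide by $N$, let $N\to\infty$, and then let $\eta\downarrow0$ by monotone convergence. The result is
\be
\frac1{2\pi}\int_0^{2\pi}\rk A(\rho e^{i\theta})\,d\theta\leq r\qquad\text{for every }\rho>0 .
\label{circle}
\ee

It remains to pass from circles to points. The nonnegative function $u_\eta(\lambda)=\tau\log(1+\eta^{-2}A^\dagger A)$ is subharmonic, as in Brown's theory of the determinant \cite{Brown}. Indeed, with $G=(\eta^2+A^\dagger A)^{-1}$ and $\dot A=dA/d\lambda$, we have $\partial_\lambda u_\eta=\tau(GA^\dagger\dot A)$ and
\be
\partial_{\bar\lambda}\partial_\lambda u_\eta=\tau\big[G\dot A^\dagger(1-AGA^\dagger)\dot A\big]
=\eta^2\,\tau\big[G\,\dot A^\dagger(\eta^2+AA^\dagger)^{-1}\dot A\big]\geq0 .
\ee
By Poisson's inequality, for $|\lambda|<\rho$ the value $u_\eta(\lambda)$ is at most $(\rho+|\lambda|)/(\rho-|\lambda|)$ times the mean of $u_\eta$ on the circle of radius $\rho$. By the spectral theorem, $u_\eta/\log\eta^{-2}\to\rk A$ as $\eta\downarrow0$, pointwise and boundedly on compact sets. Equation (\ref{circle}) then gives
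\be
\rk A(\lambda)\leq\frac{\rho+|\lambda|}{\rho-|\lambda|}\;r .
\ee
Letting $\rho\to\infty$ completes the proof.

\section{The count: delay operators at imaginary delays}
\label{SecIV}

We begin with a single link, for which the argument is classical. Let $T_ef$ be the sequence $f(t-l_e(t))$, $t\in S_e$. On functions with spectrum in a fixed bounded interval, $T_e$ is bounded. This follows from $|f(x)|^2\leq2\int_x^{x+1}(|f|^2+|f'|^2)$, the boundedness of $l_e$, and Bernstein's inequality. We claim that if the interval has length $2\pi w$, then
\be
\rk T_e=\min(q,w).
\label{scalar}
\ee

Suppose first that $w<q$, and let $f\neq0$ lie in the kernel. After multiplication by an exponential, $f$ is entire and satisfies $|f(\zeta)|\leq c\,e^{\pi w|{\rm Im}\,\zeta|}$. Let $n(x)$ count its zeros within distance $x$ of a real point at which it does not vanish. Jensen's formula gives $\int_0^\rho n(x)\,dx/x\leq2w\rho+O(1)$. The emission times are distinct zeros of $f$, so the ergodic theorem gives $n(x)\geq2qx-o(x)$. These two bounds are incompatible. Hence $T_e$ is injective and has rank $w$. If $w\geq q$, we restrict $T_e$ to a subinterval of length $2\pi w'$ and let $w'\uparrow q$. The rank is then at least $q$, which is the dimension of the target. This proves Eq.~(\ref{scalar}).

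We can now prove (A). On $\PW_\beta$ a constant delay is a Fourier multiplier, and it makes sense for complex values of the delay. Writing $T_e^0$ for evaluation at the times $t\in S_e$, we have
\be
\big(M(\lambda)C\big)_e=T_e\big[e^{-i\sigma\omega\lambda}C_j\big]-T_e^0C_{j'} .
\ee
This is an entire family, since $\omega$ is bounded. Its domain and target have dimensions $d\beta$ and $2dq$, so $\rk M(\lambda)\leq d\min(2q,\beta)$ for all complex $\lambda$.

Put $\lambda=iK$ with $K>0$, and multiply on the right by the invertible multiplier $e^{-K|\omega|}$:
\be
\big(M(iK)\,e^{-K|\omega|}C\big)_e=T_e\big[e^{K(\sigma\omega-|\omega|)}C_j\big]-T_e^0\big[e^{-K|\omega|}C_{j'}\big].
\label{imag}
\ee
As $K\to\infty$, the first multiplier tends to the indicator function of $\sigma\omega>0$ and the second tends to zero. The convergence is bounded and holds almost everywhere, so it holds in the norm $\|\cdot\|_2$. The limiting operator is
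\be
(M_\infty C)_e=T_e\,C_j^\sigma ,
\ee
where $C_j^\sigma$ is the part of $C_j$ with spectrum in $0<\sigma\omega<\pi\beta$. Thus one link records the upper sideband of each laser and another records the lower sideband. The local lasers have dropped out, and the motion of the arms enters only through the sampling points.

The operator $M_\infty$ is a direct sum of $2d$ single-link problems with $w=\beta/2$, whatever the correlations between their gaps. By Eq.~(\ref{scalar}) its rank is $2d\min(q,\beta/2)$, which equals the upper bound. Equation (\ref{lsc}) shows that the supremum of $\rk M(\lambda)$ over $\mathbb C$ is this bound. The identity theorem now gives
\be
\rk M(\lambda)=d\min(2q,\beta)
\label{rank}
\ee
outside a countable set, and a defect of $\epsilon$ or more at only finitely many points of any bounded set. Since $\nu=2dq-\rk M$, this proves (A).

For a nonexceptional $\lambda$ it follows that $M$ is almost surely injective when $2q\geq\beta$. When $2q\leq\beta$ there is almost surely no exact square-summable observable at all, even if the record contains arbitrarily long stretches without gaps.

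The count also fixes the mean loss of sensitivity. Take two constant arms and $\beta=1$, and let $P_0$ be the projector for complete data, whose symbol has rank one. Every observable of the gapped record is an observable of the complete one, so $0\leq P\leq P_0$. The average $\mathbb EP$ commutes with time shifts, and its symbol must be $F(\omega)P_0(\omega)$ with $0\leq F\leq1$. Thus $F(\omega)$ is the expected fraction of the Fisher information retained at frequency $\omega$, and Eq.~(\ref{count}) says that
\be
\frac1{2\pi}\int_{-\pi}^{\pi}F(\omega)\,d\omega=(2q-1)_+ .
\ee

The matrices of \cite{V21} are finite, and they use centered Lagrange filters with an even number $m$ of taps. Let the record hold $n$ samples of each laser, and keep the available rows whose taps all fall inside it. Let ${\cal N}(n,m)$ be the number of independent observables. The ideal count carries over in the following sense.

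\medskip\noindent
(C) {\it If Eq.~(\ref{count}) holds for $\beta=1$, then almost surely}
\be
\lim_{m\to\infty}\ \limsup_{n\to\infty}\ \big|{\cal N}(n,m)/n-d(2q-1)_+\big|=0 .
\ee

The finite matrix $M_n$ has $dn$ columns and $2dqn+o(n)$ rows. It is therefore enough to bound its rank from below. Let $M^{(m)}$ be the corresponding infinite matrix, which is stationary and banded. The diagonal entries of a fixed power of $M_n^\dagger M_n$ agree with those of the same power of $M^{(m)\dagger}M^{(m)}$, except at a bounded number of places near the ends. The ergodic theorem and polynomial approximation of $x/(x+\eta^2)$ then give
\be
\liminf_{n\to\infty}\,n^{-1}\,{\rm rank}\,M_n\geq\varphi_\eta(M^{(m)}).
\ee
The Lagrange coefficients are a windowed sinc function \cite{KW96}. For the position $0\leq\alpha<1$ and the nodes $k=1-m/2,\dots,m/2$, the product formula and the reflection formula for $\Gamma$ give
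\be
\prod_{k'\neq k}\frac{\alpha-k'}{k-k'}=\frac{\sin\pi(\alpha-k)}{\pi(\alpha-k)}\;
\frac{\Gamma(m/2+\alpha)\,\Gamma(m/2+1-\alpha)}{\Gamma(m/2+k)\,\Gamma(m/2+1-k)} .
\ee
The last factor tends to one as $m\to\infty$. It never exceeds one, because $\Gamma(m/2+x)\Gamma(m/2+1-x)$ is convex and symmetric about $x=1/2$. By dominated convergence each row of $M^{(m)}$ tends in mean square to the row of $M$, that is, $\|M^{(m)}-M\|_2\to0$. Using Eq.~(\ref{lip}) and then letting $\eta\downarrow0$, we obtain the lower bound $\rk M=d\min(2q,1)$. This proves (C).

\section{Gravitational wave signals and time dependent arm lengths}
\label{SecV}

We turn to the proof of (B). Constant delays preserve frequency bands, so laser noise in $|\omega|\leq\pi b$ produces data that already lie in $\ran Q$. Let $M_{\rm hi}(\lambda)$ be the restriction of $M(\lambda)$ to the remaining band $\pi b<|\omega|\leq\pi\beta$. The entire family
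\be
A(\lambda)=\big[\,M_{\rm hi}(\lambda)\ \ Q\,\big]
\ee
has range $\ran M+\ran Q$. Its domain has dimension $d(\beta-b)+2db=d(\beta+b)$, so $\rk A\leq d\min(2q,\beta+b)$.

As in Eq.~(\ref{imag}), put $\lambda=iK$, multiply the laser columns by $e^{-K|\omega|}$, and let $K\to\infty$. In the limit link $e$ records
\be
C_j^\sigma(t-l_e)+s_e(t),\qquad t\in S_e ,
\ee
where $C_j^\sigma$ now has its spectrum in $\pi b<\sigma\omega<\pi\beta$. The signal band is adjacent to both sidebands. The sum therefore ranges over all functions with spectrum in the single interval $-\pi b<\sigma\omega<\pi\beta$, independently on each link. Equation (\ref{scalar}) applies with $w=(\beta+b)/2$. By Eq.~(\ref{lsc}) and the identity theorem,
\be
\rk A(\lambda)=d\min(2q,\beta+b)
\label{joint}
\ee
outside a countable set. We also exclude the exceptional set of Eq.~(\ref{rank}). The closure of $\ran A$ is the orthogonal sum of the closures of $\ran M$ and $\ran PQ$. Hence $\rk PQ=\rk A-\rk M$, which is Eq.~(\ref{signal}).

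The kernel of $PQ$ contains $\Las$ and has dimension $2db-\rk PQ$. If $2q\geq\beta+b$, this dimension is $db$. In that case $M$ is injective, so $a(\omega)$ has rank $d$ almost everywhere and $\dim\Las=db$ as well. The two spaces then coincide almost surely. If $2q<\beta+b$, the kernel has dimension greater than $db\geq\dim\Las$. It is then strictly larger than $\Las$ with positive probability, and by ergodicity almost surely. This proves (B).

For periodic gaps the noise penalty is bounded away from finitely many frequencies. Precisely, let the period be $N$, let the constant delays be nonexceptional, and let $2q\geq\beta+b$. Then there is a finite set of frequencies such that
\be
\|PQs\|\geq c\;{\rm dist}(s,\Las)
\label{stable}
\ee
for all signals whose spectrum avoids a given neighborhood of that set. The constant $c>0$ depends on the neighborhood and on the configuration, but not on $s$.

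To see this, note that the gaps couple only the frequencies $\theta+2\pi k/N$, with $0\leq\theta<2\pi/N$ fixed. The range of $\theta$ splits into finitely many intervals, on each of which $M$, $Q$ and $a$ become finite matrices with entries that are entire in $\theta$. The ranks of $M$, $[M\ Q]$ and $a$ are constant on each interval, apart from finitely many points. Away from these points and the endpoints, the projectors onto $\ran M$ and $\Las$ are continuous, and the kernel of $PQ$ has constant dimension. This kernel contains the fiber of $\Las$, and by (B) it equals that fiber almost everywhere, hence everywhere. Compactness gives Eq.~(\ref{stable}).

Finally we let the arms flex. Start from constant delays $\bar l_e$, with the offset included, for which Eqs.~(\ref{rank}) and (\ref{joint}) hold. Put
\be
l_e(t)=\bar l_e+\kappa\,\delta_e(t),
\ee
where the $\delta_e$ are bounded and jointly stationary and ergodic with the gaps. The operator $M$ is entire in $\kappa$. Indeed, the $k$th Taylor coefficient of $C(t-\bar l_e-\kappa\delta_e(t))$ has operator norm at most a constant times $(\pi\beta\sup|\delta_e|)^k/k!$.

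Let a wave with $p$ components $h\in\PW_b^{\,p}$ contribute $R(\kappa)h$ to the data, where $R(\kappa)$ is an entire family. The Doppler response to a plane wave \cite{EW75} is of this kind. It is a sum of terms $f(t)h_k(t-u(t))$ with bounded antenna factors $f$ and retardations $u$, each of which we write as a frozen value plus $\kappa$ times a stationary variation. We assume that the frozen array can detect the wave with complete data. That is, $R(0)=QR_0$ with a bounded multiplier $R_0(\omega)$, and the $d+p$ columns of $[a(\omega)\ R_0(\omega)]$ are independent for almost every $|\omega|<\pi b$. This requires $p\leq d$.

\medskip\noindent
(D) {\it Let $\kappa$ be real and outside a countable set. If $2q\geq\beta+b$, then almost surely $PR(\kappa)h\neq0$ for all $h\neq0$. If $2q<\beta+b$ and $p=d$, then $\rk PR(\kappa)=d(2q-\beta)_+<db$, and almost surely some wave is lost.}
\medskip

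Suppose that $2q\geq\beta+b$. At $\kappa=0$, the equation $MC+Rh=0$ implies $PQR_0h=0$. By (B) we have $R_0h\in\Las$, so $h=0$ by our assumption, and then $C=0$ because $M$ is injective. Thus $[M\ R]$ has the largest possible rank, $d\beta+pb$, at $\kappa=0$. By the identity theorem it has this rank outside a countable set. There $\rk PR=\rk[M\ R]-\rk M\geq pb$, so $PR$ is injective.

Suppose instead that $2q<\beta+b$ and $p=d$. Then $\Las+\ran R_0$ is dense in $\PW_b^{\,2d}$. At $\kappa=0$, Eqs.~(\ref{joint}) and (\ref{rank}) give $\rk[M\ R]=2dq$ and $\rk M=d\min(2q,\beta)$. Both values are the largest possible, so both persist outside a countable set. Their difference is the rank stated in (D), which completes the proof.

By Eq.~(\ref{scalar}), filling the gaps of each link separately before forming the classical combinations requires $q\geq\beta$. Joint processing requires only $q\geq(\beta+b)/2$. For example, take $f_s=4$ Hz, laser noise extending to $2$ Hz, and signals below $0.1$ Hz. Separate interpolation then tolerates no finite fraction of missing samples, whereas for generic delays the TDI-$\infty$ observables retain every detectable signal down to $q=0.525$.

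These results have limits. We have shown that the exceptional delays are rare but have not listed them, so we make no claim about any one prescribed value, such as exactly reciprocal LISA links. The thresholds concern exact cancellation, that is, infinite laser noise. At a finite noise level a record with long uninterrupted stretches is useful at any duty cycle, because classical TDI works within each stretch. Above the threshold we have a lower bound on the information in individual signals only in the periodic case, Eq.~(\ref{stable}), and its constant is not explicit. Clock noise and the coupling between flexing and the on-board filters are not part of the model.

To sum up, for generic delays the boundary conditions affect the number of TDI-$\infty$ observables per unit time only through the duty cycle. That number is $d(2q-\beta)_+$, and the observables retain all detectable GW signals in the band exactly when $qf_s\geq B_L+B_G$.

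\end{document}
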